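\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{case}{Case}

\title{\Large\bf Properly colored cycles force a kernel by properly colored paths for two colors but not for three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path or cycle in an arc-colored digraph is properly colored if consecutive arcs have different colors. A kernel by properly colored paths is a vertex set $S$ such that no properly colored path joins two vertices of $S$, while every other vertex has such a path to $S$. Bai, Fujita and Zhang conjectured that such a kernel exists whenever all cycles are properly colored. We settle this conjecture for every number of colors. It is true for two colors, and it fails for three colors on a strongly connected digraph with eight vertices. Moreover, deciding whether the kernel exists is NP-hard for 3-colored digraphs whose cycles are all properly colored. For any number of colors, we prove that the conjecture holds when no two cycles share an arc, and that it becomes true if paths are replaced by trails.
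\end{abstract}

\section{Introduction}
A {\it kernel} of a digraph is an independent set $S$ such that every vertex outside $S$ has an out-neighbor in $S$. The notion goes back to von Neumann and Morgenstern \cite{NM}. A directed triangle has no kernel, and Chv\'atal \cite{Ch} showed that deciding whether a kernel exists is NP-complete. The classical sufficient conditions restrict the directed cycles. Richardson \cite{Ri} proved that it suffices to exclude odd cycles, and Duchet \cite{Du} proved that it suffices for every cycle to contain an arc whose reverse is also present. Sands, Sauer and Woodrow \cite{SSW} brought arc-colorings into the subject by showing that every 2-colored digraph has a kernel with respect to reachability along monochromatic paths.

This paper concerns the opposite kind of reachability. A directed walk in an arc-colored digraph is {\it properly colored}, or {\it PC}, if any two consecutive arcs have different colors. On a cycle, the last and the first arc also count as consecutive. A {\it kernel by properly colored paths}, or {\it PCP-kernel}, is a vertex set $S$ such that there is no PC path from one vertex of $S$ to another, and every vertex outside $S$ has a PC path to a vertex of $S$. These sets were studied by Delgado-Escalante, Galeana-S\'anchez and O'Reilly-Regueiro \cite{DGO} under the name of alternating kernels, and by Bai, Fujita and Zhang \cite{BFZ}, who posed the following conjecture.

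\begin{conjecture}[Bai, Fujita and Zhang \cite{BFZ}]\label{conj}
Every arc-colored digraph in which all cycles are properly colored has a PCP-kernel.
\end{conjecture}

They verified it for digraphs without intersecting cycles, for semicomplete digraphs and for bipartite tournaments. Call an arc-colored digraph {\it cycle-proper} if all its cycles are PC. Our first result shows that the conjecture is false as soon as three colors are allowed.

\begin{theorem}\label{thm:counter}
There is a strongly connected cycle-proper $3$-colored digraph on eight vertices that has no PCP-kernel.
\end{theorem}

The example has no odd cycle, so adding Richardson's condition does not save the conjecture. It uses three colors, and some of its cycles have common arcs. Both features are necessary.

\begin{theorem}\label{thm:positive}
A cycle-proper digraph has a PCP-kernel in each of the following cases.\\
$(a)$ Every vertex is incident with arcs of at most two colors.\\
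$(b)$ No two cycles have a common arc.
\end{theorem}

Thus Conjecture \ref{conj} holds for all $m$-colored digraphs if and only if $m\le 2$. Part $(b)$ extends the result of \cite{BFZ} on non-intersecting cycles. With three colors the conjecture also fails algorithmically, even without short cycles. Here the {\it girth} of a digraph is the girth of its underlying undirected multigraph.

\begin{theorem}\label{thm:hard}
For each fixed $g\ge 3$, there is a planar cycle-proper $3$-colored digraph of girth at least $g$ without a PCP-kernel. It is NP-hard to decide whether a cycle-proper $3$-colored digraph of girth at least $g$ has a PCP-kernel.
\end{theorem}

\noindent\textbf{Sketch of the proofs.}
Everything turns on the difference between PC walks and PC paths. We first show that every cycle-proper digraph has a kernel with respect to PC walks. At a vertex that sees only two colors, going around a PC cycle does not help a walk to continue, and Theorem \ref{thm:positive}$(a)$ follows. For Theorem \ref{thm:counter}, we use three colors at one vertex to make three other vertices reach each other only cyclically. We then add a sink that the remaining vertices reach by PC paths, but these three reach only by PC walks that repeat a vertex. The same digraph serves as a clause gadget for Theorem \ref{thm:hard}. Theorem \ref{thm:positive}$(b)$ is proved by removing the end cycles at a cut vertex.

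Section \ref{sec:2} contains notation and basic lemmas. Section \ref{sec:3} treats kernels by PC walks. The three theorems are proved in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}
\subsection{Related notions}
Digraphs are finite and have no loops. Parallel arcs are allowed in the positive results and are not used in the counterexamples. Walks, paths and cycles are directed, and two opposite arcs form a cycle of length $2$. A {\it trail} is a walk without repeated arcs, and a {\it path} is a walk without repeated vertices. A {\it sink} is a vertex with no outgoing arc. An arc $xy$ is {\it symmetric} if $yx$ is also an arc. A vertex set is {\it complete} if any two of its vertices are joined in both directions. The color of an arc $e$ is denoted by $col(e)$.

For an arc-colored digraph $D$, let $R(D)$ be the digraph on $V(D)$ in which $xy$ is an arc if $x\ne y$ and $D$ has a PC path from $x$ to $y$. Define $R^*(D)$ in the same way with PC walks. The PCP-kernels of $D$ are exactly the kernels of $R(D)$.

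\subsection{Basic lemmas}
We include the short proof of Duchet's theorem.

\begin{lemma}[Duchet \cite{Du}]\label{lem:duchet}
If every cycle of a digraph contains a symmetric arc, then the digraph has a kernel.
\end{lemma}
\begin{proof}
The non-symmetric arcs form an acyclic digraph, so all arcs leaving some vertex $u$ are symmetric. Delete $u$ and its in-neighbors, take a kernel of the rest by induction, and add $u$.
\end{proof}

\begin{lemma}\label{lem:sink}
Let $Z$ be a set of sinks of an arc-colored digraph $D$, and let $U$ be the set of vertices outside $Z$ that have no PC path to $Z$. The PCP-kernels of $D$ are exactly the sets $Z\cup S$, where $S$ is a kernel of $R(D)[U]$.
\end{lemma}
\begin{proof}
A kernel of $R(D)$ contains $Z$, and hence contains no in-neighbor of $Z$. The remaining vertices form $U$, and $R(D)$ has no arc between $U$ and $Z$.
\end{proof}

\begin{lemma}\label{lem:walkpath}
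Let $D$ be cycle-proper and let $x\ne y$. If a shortest PC walk from $x$ to $y$ is not a path, then some vertex on a cycle of $D$ has in-degree at least $2$ and is incident with at least three colors.
\end{lemma}
\begin{proof}
By minimality, the walk visits $x$ and $y$ only at its ends. If it is not a path, then it contains a cycle as a subwalk, starting and ending at some $z\notin\{x,y\}$. Let $f$ and $\ell$ be the first and last arcs of this cycle, and let $e$ and $e'$ be the arcs just before and just after it on the walk. Since the walk and the cycle are PC,
\[
col(e)\ne col(f),\qquad col(f)\ne col(\ell),\qquad col(\ell)\ne col(e').
\]
By minimality the cycle cannot be omitted, so $col(e)=col(e')$. Hence $e,f,\ell$ have three different colors. All three are incident with $z$, and both $e$ and $\ell$ enter $z$.
\end{proof}

\begin{definition}[\textbf{Stretching an arc}]
Let $uv$ be an arc of color $i$, and let $j\ne i$ be a color. To {\it stretch} $uv$, replace it by a path $uxyv$ with colors $i,j,i$, and add an arc $xx'$ of color $i$ and an arc $yy'$ of color $j$. Here $x,y,x',y'$ are new vertices.
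\end{definition}

\begin{lemma}\label{lem:stretch}
Let $D'$ be obtained from a cycle-proper digraph $D$ by stretching an arc. Then $D'$ is cycle-proper, and it has a PCP-kernel if and only if $D$ does.
\end{lemma}
\begin{proof}
The new path is PC, and it begins and ends with the color of the old arc. So $D'$ is cycle-proper and $R(D')[V(D)]=R(D)$. The arc $xx'$ has the same color as the only arc entering $x$, and similarly for $yy'$. Hence $x$ and $y$ are the only vertices outside $\{x',y'\}$ with a PC path to this set. Apply Lemma \ref{lem:sink} with $Z=\{x',y'\}$.
\end{proof}

\section{Kernels by properly colored walks}\label{sec:3}
Kernels by walks with restricted color changes, and conditions on cycles that guarantee them, have been studied before; see for instance \cite{AL,DG}. We give a self-contained proof of the statement that we need.

\begin{theorem}\label{thm:walk}
If $D$ is cycle-proper, then every cycle of $R^*(D)$ contains a symmetric arc. Consequently $R^*(D)$ has a kernel.
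\end{theorem}

A shortest PC walk between two vertices repeats no arc, since the part between two uses of an arc can be cut out. So Theorem \ref{thm:walk} shows that Conjecture \ref{conj} is true with trails in place of paths.

\begin{proof}
For arcs $e,f$ of $D$, write $e\preceq f$ if some PC walk has first arc $e$ and last arc $f$. This relation is reflexive. It is also transitive, since two PC walks can be glued along a common end arc. As $D$ is cycle-proper,
\begin{equation}\label{eq:cycle}
e\preceq f \quad\text{whenever $e$ and $f$ lie on a common cycle of $D$.}
\end{equation}
Call a walk with arcs $e_1,\dots,e_r$ {\it monotone} if $e_1\preceq\dots\preceq e_r$. Every PC walk is monotone, and a monotone walk stays monotone when a closed subwalk is deleted. If a monotone walk visits $x$ and later visits $y\ne x$, then $xy$ is an arc of $R^*(D)$.

Suppose that $u_1u_2\cdots u_ku_1$ is a cycle of $R^*(D)$ with no symmetric arc. Indices are taken modulo $k$. Let $W_i$ be a shortest PC walk from $u_i$ to $u_{i+1}$, with first arc $f_i$ and last arc $\ell_i$. It visits $u_i$ and $u_{i+1}$ only at its ends. Call the index $i$ {\it broken} if $\ell_{i-1}\not\preceq f_i$.

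\begin{claim}\label{cl:ends}
Let $i<j\le i+k$, and suppose that $W=W_iW_{i+1}\cdots W_{j-1}$ is monotone. Then $u_i$ occurs on $W$ only at the start, and $u_j$ only at the end.
\end{claim}
\begin{proof}
Another occurrence of $u_i$ would come after the end of $W_i$, so $u_{i+1}u_i$ would be an arc of $R^*(D)$. Another occurrence of $u_j$ would come before the start of $W_{j-1}$, so $u_ju_{j-1}$ would be an arc of $R^*(D)$. In both cases our cycle would have a symmetric arc.
\end{proof}

If at most one index were broken, then some closed walk $W_i\cdots W_{i+k-1}$ would be monotone, contrary to Claim \ref{cl:ends}. So there are at least two broken indices. They cut the closed walk $W_1\cdots W_k$ into monotone walks. In each of these, delete closed subwalks until a path remains. By Claim \ref{cl:ends} its end vertices are not repeated, so its first and last arcs survive.

We obtain a closed walk $P_1P_2\cdots P_r$, where each $P_h$ is a path. Follow it until a vertex is repeated for the first time. This gives a subwalk $C$ that is a cycle. Since $C$ is not contained in a single $P_h$, it contains the last arc of some $P_h$ and the first arc of $P_{h+1}$. These arcs are $\ell_{i-1}$ and $f_i$ for a broken index $i$, which contradicts (\ref{eq:cycle}). The second assertion of the theorem follows from Lemma \ref{lem:duchet}.
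\end{proof}

\section{Proofs of Theorems \ref{thm:counter}, \ref{thm:positive} and \ref{thm:hard}}\label{sec:4}
Let $F$ be the digraph on $\{a,b,c,v,p,q,w,s\}$ with the following thirteen arcs.
\[
\begin{array}{c|l}
\text{color} & \text{arcs}\\ \hline
1 & av,\ vq,\ wp\\
2 & va,\ pv,\ pb,\ cq,\ qw\\
3 & vp,\ qv,\ bp,\ qc,\ ps
\end{array}
\]
Its underlying simple graph is the $4$-cycle $vqwpv$ with the pendant edges $va$, $pb$, $qc$ and $ps$.

\begin{lemma}\label{lem:F}
The digraph $F$ is cycle-proper. Each of $v,q,w,p$ has a PC path to the sink $s$, and none of $a,b,c$ has one. Moreover, $R(F)[\{a,b,c\}]$ is the directed triangle $abca$. In particular, $F$ has no PCP-kernel.
\end{lemma}
\begin{proof}
There are five cycles of length $2$, on the pairs $\{a,v\}$, $\{p,v\}$, $\{q,v\}$, $\{b,p\}$ and $\{c,q\}$, and each uses two colors. The only other cycle is $vqwpv$, with colors $1,2,1,2$. So $F$ is cycle-proper. The path $vqwps$ has colors $1,2,1,3$, which gives the assertion on $v,q,w,p$.

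Now we list the maximal PC paths starting at $a$, $b$ and $c$.
\begin{itemize}
\item A path from $a$ enters $v$ in color $1$, so it cannot use $vq$. It enters $p$ in color $3$, so it cannot use $ps$. The only maximal path is $avpb$.
\item A path from $b$ enters $p$ in color $3$, so it cannot use $ps$. It enters $v$ in color $2$, so it cannot use $va$. It cannot use $wp$ later, since $p$ has been visited. The maximal paths are $bpvqc$ and $bpvqw$.
\item A path from $c$ enters $q$ in color $2$, so it cannot use $qw$. It enters $v$ in color $3$, so it cannot use $vp$. The only maximal path is $cqva$.
\end{itemize}
This proves the assertions on $a,b,c$. A directed triangle has no kernel, so by Lemma \ref{lem:sink} $F$ has no PCP-kernel.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:counter}}]
Add to $F$ an arc $sp$ of color $2$. The resulting digraph is strongly connected. Its only new cycle is $psp$, which is PC. The PC paths starting at $a$, $b$ or $c$ are unchanged, because they never reach $s$. Suppose that $S$ is a PCP-kernel. Since $pv$ and $pb$ have color $2$, the only other vertex that $s$ reaches by a PC path is $p$. Hence $s\in S$ or $p\in S$.

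If $s\in S$, then $v,q,w,p\notin S$, and $S\cap\{a,b,c\}$ must be a kernel of the directed triangle $abca$. This is impossible. If $p\in S$, then the PC paths $pvqc$ and $avp$ show that $v,q,c,a\notin S$. But $c$ reaches only $q$, $v$ and $a$, so it has no PC path to $S$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:positive}}]
$(a)$ By Lemma \ref{lem:walkpath} we have $R(D)=R^*(D)$, and Theorem \ref{thm:walk} applies.

$(b)$ We use induction on the number of cycles of $D$ and, subject to that, on the number of vertices. Let $K$ be a strong component that no arc enters from outside.

Suppose first that at least two vertices lie outside $K$. By induction $D-V(K)$ has a PCP-kernel $S$. Form $\widehat D$ from $K$ by adding a sink $s$, with an arc $xs$ of color $\gamma$ whenever $D$ has a PC path from $x$ to $S$ whose first arc leaves $K$ and has color $\gamma$. A vertex of $K$ has a PC path to $s$ in $\widehat D$ if and only if it has one to $S$ in $D$. By induction $\widehat D$ has a PCP-kernel $\widehat S$, and then $S\cup(\widehat S\setminus\{s\})$ is a PCP-kernel of $D$.

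So we may assume that $D$ consists of $K$ and one sink $s$. If $D=K$ we add $s$ as an isolated vertex; this is harmless, since below we apply induction only to digraphs with fewer cycles. If $K$ has at most one cycle, then its vertices have in-degree at most $1$, and we are done by Lemma \ref{lem:walkpath} and Theorem \ref{thm:walk}.

Assume that $K$ has at least two cycles. In an ear decomposition of $K$, an ear with two distinct ends would create a cycle sharing an arc with an earlier cycle. Hence every block of $K$ is a cycle. By the tree structure of the blocks, there is a cut vertex $v$ of $K$ whose blocks $C_0,C_1,\dots,C_r$ $(r\ge1)$ can be named so that $C_1,\dots,C_r$ contain no other cut vertex. Put
\[
B=\bigcup_{j=1}^r V(C_j)\setminus\{v\},\qquad A=V(K)\setminus(B\cup\{v\}).
\]
Let $\alpha_j$ and $\beta_j$ be the colors of the arcs of $C_j$ entering and leaving $v$, respectively. Then $\alpha_j\neq\beta_j$. For $y\in B\cap V(C_j)$ write $\alpha(y)=\alpha_j$ and $\beta(y)=\beta_j$. Let $e$ be the arc of $C_0$ leaving $v$. Put $R=R(D)$, and let $I$ and $O$ be the sets of in-neighbors and out-neighbors of $v$ in $R$ that lie in $A$. For $x\in A$ and distinct $y,y'\in B$, the arcs of $R$ satisfy
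\begin{equation}\label{eq:arcs}
\begin{aligned}
x\to y &\iff x\in I \text{ and } \alpha_0\ne\beta(y),\\
y\to x &\iff x\in O \text{ and } \alpha(y)\ne\beta_0,\\
y\to y' &\iff \alpha(y)\ne\beta(y').
\end{aligned}
\end{equation}
Also $v\to y$ and $y\to v$. In particular, vertices of $B$ with the same value of $\alpha$ form a complete set in $R$ and have the same out-neighbors in $A$.

Let $U$ be the set of vertices of $K$ with no PC path to $s$, and put $X=U\cap A$ and $Y=U\cap B$. By Lemma \ref{lem:sink}, it suffices to find a kernel of $R[U]$.

\begin{claim}\label{cl:ind}
The following statements hold.\\
$(i)$ $R[X\setminus I]$ has a kernel.\\
$(ii)$ If $v\notin U$, then $R[X]$ has a kernel.\\
$(iii)$ If no PC path to $s$ starts with $e$, and no PC path from $A$ to $s$ passes through $v$, then $R[X\cup\{v\}]$ has a kernel.
\end{claim}
\begin{proof}
In each case we modify $D-B$, and apply induction and Lemma \ref{lem:sink}. Note that no path between vertices of $A\cup\{v\}$ meets $B\cup\{s\}$.

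For $(i)$, delete all arcs leaving $v$ and take $Z=\{s,v\}$. The vertices outside $Z$ with no PC path to $Z$ form $X\setminus I$, and the PC paths starting at them are unchanged. For $(ii)$, add an arc $vs$ of color $\gamma$ whenever $D$ has a PC path from $v$ to $s$ through $B$ whose first color is $\gamma$, and take $Z=\{s\}$. The corresponding set is $X$. For $(iii)$, delete all arcs from $v$ to $s$ and take $Z=\{s\}$. By the assumptions, the corresponding set is $X\cup\{v\}$.
\end{proof}

\begin{case}
$v\in U$.
\end{case}
Let $T=\{y\in Y:\alpha(y)=\beta_0\}$. By (\ref{eq:arcs}), $T$ is complete and sends no arc to $X$, while each vertex of $Y\setminus T$ sends arcs to all of $O$.

Suppose that some $y_0\in T$ has $\beta(y_0)\ne\alpha_0$. Its in-neighbors in $X$ are exactly the vertices of $X\cap I$. Let $S$ be a kernel of $R[X\setminus I]$. If $S\cap O=\emptyset$, then $S\cup\{v\}$ is a kernel of $R[U]$. Otherwise $S\cup\{y_0\}$ is one. Indeed, it is independent, every vertex of $Y\setminus T$ sends an arc to $S$, and every vertex of $(X\cap I)\cup\{v\}\cup(T\setminus\{y_0\})$ sends an arc to $y_0$.

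If there is no such $y_0$, then $R$ has no arc between $T$ and $X$. Since $v\in U$, Claim \ref{cl:ind}$(iii)$ gives a kernel $S$ of $R[X\cup\{v\}]$. If $v\in S$, then $S$ is a kernel of $R[U]$. Otherwise $S$ meets $O$, so every vertex of $Y\setminus T$ sends an arc to $S$. Adding one vertex of $T$, if $T\ne\emptyset$, gives a kernel of $R[U]$.

\begin{case}
$v\notin U$.
\end{case}
We use the following observation.
\begin{quote}
$(*)$ If $M$ and $N$ are disjoint, $N$ is complete in $R$, and $R$ has no arc from $M$ to $N$, then every kernel $S$ of $R[M]$ extends to a kernel of $R[M\cup N]$.
\end{quote}
To see this, add to $S$ one vertex of $N$ that sends no arc to $S$, if there is any.

Fix a PC path $Q$ from $v$ to $s$, and let $\gamma$ be the color of its first arc. If this arc lies on some $C_j$ with $j\ge1$, put $Y_2=Y\cap V(C_j)$; otherwise put $Y_2=\emptyset$. Let $Y_1=Y\setminus Y_2$. Each $y\in Y_1$ has $\alpha(y)=\gamma$, for otherwise we could go from $y$ to $v$ along its cycle and then follow $Q$. So both $Y_1$ and $Y_2$ are complete. A PC path from $X\cup Y_1$ to $Y_2$ would use the first arc of $Q$, and could be redirected along $Q$ to $s$. Hence there is no such path. By $(*)$, it suffices to find a kernel of $R[X\cup Y_1]$.

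If $R$ has no arc from $X$ to $Y_1$, apply Claim \ref{cl:ind}$(ii)$ and $(*)$. So assume that $x_0\to y_0$ for some $x_0\in X$ and $y_0\in Y_1$. By (\ref{eq:arcs}), the in-neighbors of $y_0$ in $X$ are exactly the vertices of $X\cap I$.

If $\gamma=\beta_0$, then $y_0$ sends no arc to $X$. Adding $y_0$ to a kernel of $R[X\setminus I]$ gives a kernel of $R[X\cup Y_1]$.

If $\gamma\ne\beta_0$, then no PC path to $s$ starts with $e$, because $y_0\in U$. So a PC path from $A$ to $s$ through $v$ would leave $v$ in a color different from $\alpha_0$ and avoid $A$ from then on. This final part could be appended to a PC path from $x_0$ to $v$, contrary to $x_0\in U$. By Claim \ref{cl:ind}$(iii)$, $R[X\cup\{v\}]$ has a kernel. Since $v$ and $y_0$ have the same in-neighbors and the same out-neighbors in $X$, the digraph $R[X\cup\{y_0\}]$ also has a kernel $S$. Every other vertex of $Y_1$ sends an arc to $y_0$ and has the same out-neighbors in $X$ as $y_0$. Therefore $S$ is a kernel of $R[X\cup Y_1]$.
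\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hard}}]
Stretching every arc once multiplies the girth by $3$, preserves planarity and needs no new color. For fixed $g$, a bounded number of such rounds gives girth at least $g$. By Lemmas \ref{lem:stretch} and \ref{lem:F}, applying them to $F$ proves the first assertion. For the same reason, it suffices to prove the second assertion without the girth condition.

We reduce from 3-SAT. As in Chv\'atal's reduction for ordinary kernels \cite{Ch}, variables will correspond to cycles of length $2$ and clauses to directed triangles. Given a formula, construct $D$ as follows.
\begin{itemize}
\item For each variable $x$, take vertices $x$ and $\bar x$, an arc $x\bar x$ of color $1$ and an arc $\bar xx$ of color $3$.
\item For each literal $\lambda$, take vertices $h_\lambda$ and $t_\lambda$. Add an arc $h_\lambda t_\lambda$ of color $2$, and an arc $h_\lambda\lambda$ with the same color as the arc leaving $\lambda$.
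\item For the $j$-th clause, take a copy of $F$ with vertices $a_j,b_j,\dots,s_j$. Add an arc $a_jh_\lambda$ of color $2$ for each literal $\lambda$ of the clause.
\end{itemize}
Every cycle lies in a copy of $F$ or on a pair $\{x,\bar x\}$, so $D$ is cycle-proper. The only arc entering $a_j$ has color $2$, so $a_jh_\lambda$ can occur on a PC path only as its first arc. Such a path can continue to $\lambda$ but not to $t_\lambda$, and it cannot continue beyond $\lambda$.

Apply Lemma \ref{lem:sink}, with $Z$ consisting of all $s_j$ and all $t_\lambda$. By Lemma \ref{lem:F}, the set $U$ consists of the literals and the vertices $a_j,b_j,c_j$. The digraph $H=R(D)[U]$ consists of the cycles $x\bar xx$, the triangles $a_jb_jc_ja_j$, and the arcs $a_j\lambda$ for the literals $\lambda$ of the $j$-th clause.

A kernel of $H$ contains exactly one of $x$ and $\bar x$ for each variable. It also contains a literal of each clause, since otherwise it would restrict to a kernel of a directed triangle. So it defines a satisfying assignment. Conversely, the true literals of a satisfying assignment together with all the vertices $c_j$ form a kernel of $H$. Hence $D$ has a PCP-kernel if and only if the formula is satisfiable.
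\end{proof}

\section{Conclusion}
Properly colored cycles always force a kernel by PC trails. They force a kernel by PC paths for two colors, or when the cycles are arc-disjoint, but not in general. For two colors a PCP-kernel can be found in polynomial time: compute $R^*(D)$ by a search on the arcs of $D$ and follow the proof of Lemma \ref{lem:duchet}. For three colors we have proved NP-hardness but not membership in NP, since checking a kernel requires checking that certain PC paths do not exist. A positive answer to the following question would give NP-completeness.

\begin{question}
Can one decide in polynomial time whether a cycle-proper digraph has a PC path from one given vertex to another?
\end{question}

\end{document}
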